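# A Short Proof of Soundness for Probabilistic Binary Sessions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Inverso, Melgratti, Padovani, Trubiani and Tuosto introduced a session type system whose main theorem says that a well-typed, irreducible process succeeds with the probability written in its type. We prove this theorem by one induction on the typing derivation and one elementary lemma on untyped processes. The proof needs no normal forms, no acyclicity argument and no retyping. We also prove the extension of the theorem to potentially infinite interactions. That extension was derived from subject reduction, to which we give a counterexample, so we obtain it from an untyped invariant instead.

## 1 Introduction

A session type [9] prescribes the messages that a process may exchange on a private channel. In the system of Inverso et al. [10], it also says how likely each choice is and which outcomes count as success. For instance, the solution of

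$$T = \bullet \mathbin{\&_{1/2}} (\circ \oplus_{1/3} T) \tag{1.1}$$

describes a client whose request is granted ($\bullet$) with probability $\frac12$. After a refusal, the client gives up ($\circ$) with probability $\frac13$ and otherwise tries again. The success probability $p$ of this protocol satisfies $p=\frac12+\frac13p$, so it is $\frac34$. The soundness theorem [10, Theorem 4.8] states that numbers computed from types in this way are the success probabilities of well-typed processes.

The difficult part of that theorem is to exclude deadlocks. The original proof rewrites the process into a well-typed normal form and shows that a deadlock would yield a cycle in an acyclic structure of typing contexts. The rewriting moves processes into the scope of probabilistic choices, where they must be given new types. Altogether, the proof rests on eight auxiliary results (C.3, D.3, D.5, D.8–D.10, D.12 and E.1 in [10]) and a final induction.

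Our starting point is that rewriting is needed only to contradict irreducibility, and for that purpose *the rewritten process need not be well typed*. We can therefore keep the given derivation fixed. A single pass over it excludes deadlocks and computes the success probabilities.

**Summary of contributions and structure of the paper.** We recall the calculus (Section 2), its types (Section 3) and its typing rules (Section 4). Our main contribution is a proof of the soundness theorem (Theorem 4.2) from two short lemmas, given in full in Appendix A. We also establish its corollary for processes that may run forever (Corollary 4.5). This needs a separate and longer argument, given in Appendix B, because the subject reduction theorem used in [10] fails as stated (Example 4.6). No result of [10] is assumed. Section 5 credits earlier work and Section 6 concludes.

## 2 The Session Calculus

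The definitions in Sections 2–4 come from [10]. We use $p,q,r,s$ for numbers in $[0,1]$ and $x,y,z$ for names. Processes are given by

$$\begin{aligned}P,Q,R ::={}& \mathsf{idle} \;\big|\; \mathsf{done}\,x \;\big|\; A\langle\bar x\rangle \;\big|\; (P\mid Q) \;\big|\; (x)P \;\big|\; P\boxplus_p Q\\ \big|\;& x?(y).P \;\big|\; x!y.P \;\big|\; \mathsf{case}\,x\,[P,Q] \;\big|\; \mathsf{inl}\,x.P \;\big|\; \mathsf{inr}\,x.P\end{aligned}$$

The forms on the second line (input, output, branch and two selections) are *prefixed* processes with *subject* $x$. Input binds $y$ and restriction $(x)P$ binds $x$. We identify processes up to renaming of bound names and write $\mathsf{fn}(P)$ for the free names of $P$. Each process variable has a definition $A(\bar x):=P$.

Table 1 generates a pre-congruence $\preccurlyeq$ and a reduction relation $\to$, where $\equiv$ means $\preccurlyeq$ in both directions.

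$$\begin{array}{lll}
\text{s-no-choice} & P\boxplus_1 Q\preccurlyeq P\\
\text{s-choice-idem} & P\boxplus_p P\equiv P\\
\text{s-choice-comm} & P\boxplus_p Q\equiv Q\boxplus_{1-p}P\\
\text{s-choice-assoc} & (P\boxplus_q Q)\boxplus_p R\equiv P\boxplus_{pq}(Q\boxplus_{\frac{p-pq}{1-pq}}R) & \text{if } pq<1\\
\text{s-new-comm} & (x)(y)P\equiv(y)(x)P\\
\text{s-par-comm} & P\mid Q\equiv Q\mid P\\
\text{s-par-assoc} & (P\mid Q)\mid R\preccurlyeq P\mid(Q\mid R) & \text{if } \mathsf{fn}(Q)\cap\mathsf{fn}(R)\ne\emptyset\\
\text{s-par-choice} & (P\boxplus_p Q)\mid R\preccurlyeq(P\mid R)\boxplus_p(Q\mid R)\\
\text{s-par-new} & (x)P\mid Q\equiv(x)(P\mid Q) & \text{if } x\notin\mathsf{fn}(Q)\\[6pt]
\text{r-com} & x!y.P\mid x?(y).Q\to P\mid Q\\
\text{r-left} & \mathsf{inl}\,x.P\mid\mathsf{case}\,x\,[Q,R]\to P\mid Q\\
\text{r-right} & \mathsf{inr}\,x.P\mid\mathsf{case}\,x\,[Q,R]\to P\mid R\\
\text{r-var} & A\langle\bar y\rangle\to P\{\bar y/\bar x\} & \text{if } A(\bar x):=P\\
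\text{r-par} & P\mid R\to Q\mid R & \text{if } P\to Q\\
\text{r-new} & (x)P\to(x)Q & \text{if } P\to Q\\
\text{r-choice} & P\boxplus_p R\to Q\boxplus_p R & \text{if } P\to Q\\
\text{r-struct} & P\to Q & \text{if } P\preccurlyeq R\to R'\preccurlyeq Q
\end{array}$$

**Table 1.** Operational semantics.

We write $P\not\to$ when $P$ has no reduction, and $\Rightarrow$ for zero or more reductions. Because of the commutativity axioms, a parallel composition, choice or restriction reduces whenever one of its operands does.

## 3 Session Types and Their Probabilities

**Types.** Session types and types are given by

$$T,S ::= \circ \;\big|\; \bullet \;\big|\; {?t}.T \;\big|\; {!t}.T \;\big|\; T\mathbin{\&_p}S \;\big|\; T\oplus_p S \qquad\qquad t ::= T \;\big|\; \langle p\rangle$$

A session type describes one endpoint, whereas $\langle p\rangle$ describes a whole session. We call $\circ$, $\bullet$ and $\langle p\rangle$ *final*. The *dual* $\overline T$ exchanges $?$ with $!$ and $\&_p$ with $\oplus_p$ throughout $T$, except inside message types.

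Session types may be infinite regular trees. Each determines a random walk that passes through inputs and outputs, and turns left at $\&_p$ and $\oplus_p$ with probability $p$. From every subtree, the walk is required to reach a leaf with positive probability.

**Definition 3.1 (success probability).** Let $[\![T]\!]$ be the probability that the walk from $T$ reaches $\bullet$, and let $[\![\langle p\rangle]\!]=p$.

Thus $[\![\overline T]\!]=[\![T]\!]$, and we have the equations by which [10] defines $[\![T]\!]$:

$$[\![\circ]\!]=0,\quad [\![\bullet]\!]=1,\quad [\![{?t}.T]\!]=[\![{!t}.T]\!]=[\![T]\!],\quad [\![T\mathbin{\&_p}S]\!]=[\![T\oplus_pS]\!]=p[\![T]\!]+(1-p)[\![S]\!].$$

**Definition 3.2 (combination).** The partial operation $\boxplus_p$ on types is defined in exactly these cases:

$$t\boxplus_p t=t,\qquad (T\oplus_qS)\boxplus_p(T\oplus_rS)=T\oplus_{pq+(1-p)r}S,\qquad \langle q\rangle\boxplus_p\langle r\rangle=\langle pq+(1-p)r\rangle.$$

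A combination has the same outermost constructor as its operands. Since $[\![T\oplus_qS]\!]$ and $[\![\langle q\rangle]\!]$ are affine in $q$, it also satisfies

$$[\![t_1\boxplus_pt_2]\!]=p[\![t_1]\!]+(1-p)[\![t_2]\!]. \tag{3.1}$$

## 4 Typing Rules and Soundness

Contexts $\Gamma,\Delta$ are finite maps from names to types. A comma denotes the union of contexts with disjoint domains, and $\boxplus_p$ acts pointwise on contexts with the same domain. We write $\mathsf{un}(\Gamma)$ if all types in $\Gamma$ are $\circ$. Every definition $A(\bar x):=P$ comes with a signature $A:\bar t$ such that $\bar x:\bar t\vdash P$ is derivable by the rules of Table 2.

$$\frac{\mathsf{un}(\Gamma)}{\Gamma\vdash\mathsf{idle}}\,\text{t-idle}\qquad \frac{\mathsf{un}(\Gamma)}{\Gamma,x:\bullet\vdash\mathsf{done}\,x}\,\text{t-done}\qquad \frac{\mathsf{un}(\Gamma)\quad A:\bar t}{\Gamma,\bar x:\bar t\vdash A\langle\bar x\rangle}\,\text{t-var}$$

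$$\frac{\Gamma,x:T,y:t\vdash P}{\Gamma,x:{?t}.T\vdash x?(y).P}\,\text{t-in}\qquad \frac{\Gamma,x:T\vdash P}{\Gamma,x:{!t}.T,y:t\vdash x!y.P}\,\text{t-out}$$

$$\frac{\Gamma,x:T\vdash P}{\Gamma,x:T\oplus_1S\vdash\mathsf{inl}\,x.P}\,\text{t-left}\qquad \frac{\Gamma,x:S\vdash P}{\Gamma,x:T\oplus_0S\vdash\mathsf{inr}\,x.P}\,\text{t-right}$$

$$\frac{\Gamma,x:T\vdash P\quad\Delta,x:S\vdash Q}{\Gamma\boxplus_p\Delta,\;x:T\mathbin{\&_p}S\vdash\mathsf{case}\,x\,[P,Q]}\,\text{t-branch}\qquad \frac{\Gamma\vdash P\quad\Delta\vdash Q}{\Gamma\boxplus_p\Delta\vdash P\boxplus_pQ}\,\text{t-choice}$$

$$\frac{\Gamma,x:T\vdash P\quad\Delta,x:\overline T\vdash Q}{\Gamma,\Delta,x:\langle[\![T]\!]\rangle\vdash P\mid Q}\,\text{t-par}\qquad \frac{\Gamma,x:\langle p\rangle\vdash P}{\Gamma\vdash(x)P}\,\text{t-new}$$

**Table 2.** Typing rules.

By inspection, $\Gamma\vdash P$ implies $\mathsf{fn}(P)\subseteq\mathsf{dom}(\Gamma)$. In [10], rules t-var and t-out also forbid parameters and messages whose type has the form $T\mathbin{\&_p}S$. Our proofs do not need this restriction, and omitting it only enlarges the class of processes covered.

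**Definition 4.1 (success).** The relation $P\uparrow^x_p$ is the least one such that:

- $\mathsf{done}\,x\uparrow^x_1$, and $P\uparrow^x_0$ for every $P$;
- if $P\uparrow^x_p$, then $(P\mid Q)\uparrow^x_p$, $(Q\mid P)\uparrow^x_p$, and $(y)P\uparrow^x_p$ for $y\neq x$;
- if $P\uparrow^x_q$ and $Q\uparrow^x_r$, then $(P\boxplus_pQ)\uparrow^x_{pq+(1-p)r}$.

Here is the main theorem of [10].

**Theorem 4.2 (soundness).** *If $x:\langle p\rangle\vdash P$ and $P\not\to$, then $P\uparrow^x_p$.*

A recursive process may never become irreducible, even though more and more of its probability lies on finished computations. The next definition covers this situation.

**Definition 4.3 (termination and success in the limit).** A process is *terminated* if it contains no prefixed process and no invocation. We write $P\Downarrow_p$ if there are reductions $P\Rightarrow Q_n\boxplus_{p_n}R_n$ with every $Q_n$ terminated and $\lim p_n=p$. We write $P\Uparrow^x_p$ if there are reductions $P\Rightarrow P_n$ with $P_n\uparrow^x_{p_n}$ and $\lim p_n=p$.

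The success observed so far falls short of the predicted value by at most the probability of not having terminated.

**Theorem 4.4 (success bounds).** *Let $x:\langle p\rangle\vdash P$ and $P\Rightarrow Q\boxplus_rR$ with $Q$ terminated. Then there are $P'$ and $s$ such that $P\Rightarrow P'$, $P'\uparrow^x_s$ and*

$$p-(1-r)\le s\le\min\{p,r\}.$$

If $p=1$, the bounds give $s=r$. If $r$ tends to $1$, they force $s$ to tend to $p$. Hence we obtain both parts of [10, Corollary 4.9].

**Corollary 4.5 (relative success).** *We have $P\Uparrow^x_p$ in each of the following cases: (1) $x:\langle1\rangle\vdash P$ and $P\Downarrow_p$; (2) $x:\langle p\rangle\vdash P$ and $P\Downarrow_1$.*

Theorem 4.4 would follow at once from Theorem 4.2 if reduction preserved typing, as asserted in [10, Theorem 4.3]. It does not, even with the restriction that we omitted.

**Example 4.6 (failure of subject reduction).** Take $A:\circ\oplus_{1/2}\circ$ and

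$$A(x):=\mathsf{inl}\,x.\mathsf{idle}\boxplus_{1/2}\mathsf{inr}\,x.\mathsf{idle},\qquad R=\mathsf{inl}\,y.\mathsf{case}\,x\,[\mathsf{inl}\,y.\mathsf{idle},\ \mathsf{inr}\,y.\mathsf{idle}].$$

Apart from unused names, the contexts that type $R$ are exactly

$$x:\circ\mathbin{\&_q}\circ,\quad y:(\circ\oplus_q\circ)\oplus_1S$$

for arbitrary $q$ and $S$. Choosing $q=\frac12$ types $A\langle x\rangle\mid R$. By r-var and s-par-choice, this process reduces to

$$(\mathsf{inl}\,x.\mathsf{idle}\mid R)\boxplus_{1/2}(\mathsf{inr}\,x.\mathsf{idle}\mid R).$$

Rule t-par forces $q=1$ on the left and $q=0$ on the right. The two types of $y$ then differ below the root, so their combination is undefined. The reduct is therefore untypable in every context. The same $R$ refutes the retyping lemma [10, Lemma C.3], which the original proof of Theorem 4.2 also uses. ∎

## 5 Related Work

**Probabilistic session types.** The closest work is [10], which is the source of the system and of the statements of Theorem 4.2 and Corollary 4.5. We know of no other proof of these statements. Das, Wang and Hoffmann [6] prove preservation, progress and probability consistency for a different binary calculus, using a nested-multiverse semantics. Fu, Das and Gaboardi [7] add refinements with symbolic probabilities. Multiparty systems are studied by Aman and Ciobanu [1] and by Junge et al. [11]. These works use other typing rules and other reduction relations.

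**Progress by induction.** Showing by induction that a stuck process must be waiting on a free name is the standard route to progress in logic-based session calculi, following Caires and Pfenning [4]. Lemma A.2 adapts that argument to persistent probabilistic choices and makes it compute success probabilities as well. The three rewriting steps in Lemma A.1 are those of the proximity lemma [10, Lemma D.5]. We drop the typing claims of that lemma, which are the part that needs retyping.

**Quantitative semantics.** Appendix B borrows several ideas, although it relies on no external theorem about them. Interpreting programs by nonnegative weights follows the weighted relational models of Laird et al. [13]. Recording the communication on each channel separately resembles Atkey's semantics [3] and Kobayashi's usages [12]. Interpreting types by convex sets of vectors comes from probabilistic coherence spaces [5, 8], and our treatment of recursive types is a form of step indexing [2].

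## 6 Concluding Remarks

The soundness of probabilistic binary sessions can be read directly off the typing derivation. The only facts about probabilities that the proof needs, beyond the values of final types, are (3.1) and invariance under duality.

The extension to infinite interactions also holds as originally stated, although reducts may be untypable. One other result of [10] is derived there from subject reduction, namely deadlock freedom for all reducts of a well-typed process [10, Theorem 4.5]. We neither use nor reprove it. It would be interesting to find an extension of the type system that accepts the reduct in Example 4.6 and is closed under reduction.

## A Proof of Theorem 4.2

We choose bound names distinct from one another, from free names and from the names in the context. A subterm is *unguarded* if it lies only under parallel compositions, choices and restrictions. The first lemma does not mention types.

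**Lemma A.1.** *Let $G$ and $H$ be prefixed processes with the same subject $x\in\mathsf{fn}(P\mid Q)$, unguarded in $P$ and in $Q$ respectively. If $G\mid H$ reduces, then so does $P\mid Q$.*

*Proof.* We use induction on the size of $P\mid Q$. If $P=G$ and $Q=H$, there is nothing to prove. Otherwise, by s-par-comm, assume $P\ne G$, and let $P'$ be the operand of $P$ that contains $G$. Up to commutativity, $P\mid Q$ is the left-hand side of one of

$$\begin{aligned}(R\mid P')\mid Q&\preccurlyeq R\mid(P'\mid Q),\\ (P'\boxplus_pR)\mid Q&\preccurlyeq(P'\mid Q)\boxplus_p(R\mid Q),\\ (y)P'\mid Q&\preccurlyeq(y)(P'\mid Q).\end{aligned}$$

The side conditions hold because $x\in\mathsf{fn}(P')\cap\mathsf{fn}(Q)$ and $y\notin\mathsf{fn}(Q)$. By induction $P'\mid Q$ reduces. Hence so does the right-hand side, and r-struct applies. ∎

Say that inputs, outputs, branches and selections *match* the types whose outermost constructor is $?$, $!$, $\&$ and $\oplus$, respectively. Nothing matches a final type.

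**Lemma A.2.** *If $\Gamma\vdash P$ and $P\not\to$, then one of the following holds.*

- *(a) $P$ waits on some $x\in\mathsf{dom}(\Gamma)$, meaning that it has an unguarded prefixed subterm with subject $x$ that matches $\Gamma(x)$.*
- *(b) For every $x\in\mathsf{dom}(\Gamma)$, the type $\Gamma(x)$ is final and $P\uparrow^x_{[\![\Gamma(x)]\!]}$.*

*Proof.* We use induction on the derivation. Rules t-idle and t-done give (b), and the five rules for prefixed processes give (a). Rule t-var cannot be the last rule, because invocations reduce. In the three remaining cases the operands of $P$ are irreducible, so the induction hypothesis applies to the premises.

**[t-new]** The restricted name has a final type, so the body does not wait on it. Both (a) and (b) therefore pass to the conclusion.

**[t-choice]** Combination preserves outermost constructors. So if either premise satisfies (a), the conclusion does too. Otherwise both satisfy (b), and (3.1) gives (b) for the conclusion.

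**[t-par]** Let the premises be $\Gamma_1,y:T\vdash P_1$ and $\Gamma_2,y:\overline T\vdash P_2$. If some $P_i$ waits on a name other than $y$, then (a) holds for $P$. Assume that neither does.

If $T$ is final, neither $P_i$ waits on $y$ either, so both satisfy (b). Then $P$ satisfies (b), because it inherits $\uparrow$ from both operands and the type $\langle[\![T]\!]\rangle$ of $y$ has success probability $[\![T]\!]$.

If $T$ is not final, neither premise satisfies (b), so both $P_i$ wait on $y$. By duality, the two witnesses are a selection and a branch, or an output and an input. In the first case their composition reduces by r-left or r-right. In the second, say that $P_1$ sends $z$. Rule t-out ensures $z\ne y$, so $z$ is bound in $P_1$ or belongs to $\mathsf{dom}(\Gamma_1)$. Thus $z$ does not occur in $P_2$, and we can rename the input variable to $z$ and apply r-com. In both cases Lemma A.1 shows that $P$ reduces, a contradiction. ∎

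*Proof of Theorem 4.2.* Apply Lemma A.2 to $x:\langle p\rangle\vdash P$. Nothing matches $\langle p\rangle$, so (b) holds and $P\uparrow^x_p$. ∎

## B Proof of Theorem 4.4

We assign a success weight and a failure weight to every process, typed or not. Reduction cannot increase these weights (Lemma B.1), and typing bounds them by $p$ and $1-p$ (Lemma B.5). Only the initial process has to be well typed.

### B.1 Weights of untyped processes

A usage records what happens on one name during a run. Inductively, a *usage* $u,v,w$ is a finite multiset of items, an *item* is $\bullet$ or $\alpha.v$, and a *label* $\alpha$ is $\mathsf{lt}$, $\mathsf{rt}$ or a usage. The first two labels record selections. A usage serving as a label records how a transmitted name is used by its receiver.

We write $+$ for multiset union and $0$ for the empty usage, and we identify an item with its singleton. Equal labels cancel:

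$$\alpha.u+\alpha.v+w\rightsquigarrow u+v+w.$$

Let $\mathsf{Succ}$ be the set of usages that can be rewritten, in zero or more steps, to a nonempty multiset of $\bullet$'s. Let $\mathsf{Fail}$ be the set of those that can be rewritten to $0$, and let $\mathsf{Ok}=\mathsf{Succ}\cup\mathsf{Fail}$. For each of these three sets $Z$,

$$\alpha.u+\beta.v\in Z\iff\alpha=\beta\text{ and }u+v\in Z.\tag{B.1}$$

A *monomial* $\rho$ assigns a usage to every name, with all but finitely many being $0$. We write it as $\prod_x x^{\rho(x)}$, so that multiplication adds exponents. A *series* is a formal sum of monomials with coefficients in $[0,\infty]$, where $0\cdot\infty=0$. Series form a commutative semiring. We use two linear operators on them:

- $\mathsf{pre}^\alpha_x$ replaces the exponent $u$ of $x$ by $\alpha.u$ in each monomial, even when $u=0$;
- $[y^u]$ keeps the monomials in which $y$ has exponent $u$ and erases $y$ from them.

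The series $D(P)$ is specified by the following equations, where $A(\bar x):=P$ in the last one:

$$\begin{aligned}
D(\mathsf{idle})&=1 & D(\mathsf{done}\,x)&=x^\bullet\\
D(P\mid Q)&=D(P)D(Q) & D(P\boxplus_pQ)&=pD(P)+(1-p)D(Q)\\
D(\mathsf{inl}\,x.P)&=\mathsf{pre}^{\mathsf{lt}}_xD(P) & D(\mathsf{inr}\,x.P)&=\mathsf{pre}^{\mathsf{rt}}_xD(P)\\
D(x!y.P)&=\textstyle\sum_u y^u\,\mathsf{pre}^u_xD(P) & D(x?(y).P)&=\textstyle\sum_u\mathsf{pre}^u_x[y^u]D(P)\\
D((y)P)&=\textstyle\sum_{u\in\mathsf{Ok}}[y^u]D(P) & D(\mathsf{case}\,x\,[P,Q])&=\mathsf{pre}^{\mathsf{lt}}_xD(P)+\mathsf{pre}^{\mathsf{rt}}_xD(Q)\\
D(A\langle\bar y\rangle)&=D(P\{\bar y/\bar x\})
\end{aligned}$$

To construct it, enumerate the usages and define $D_k$ by the same equations with two changes. The sum for an output ranges over the first $k$ usages only. For invocations, we put $D_0(A\langle\bar y\rangle)=0$ and $D_{k+1}(A\langle\bar y\rangle)=D_k(P\{\bar y/\bar x\})$.

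By induction on $k$ and then on $P$, each $D_k(P)$ is a finite sum with finite coefficients. It involves only the free names of $P$, is independent of the choice of bound names, and is nondecreasing in $k$. We set $D(P)=\sup_kD_k(P)$ coefficientwise. The displayed equations hold by monotone convergence.

Write $\rho\rightsquigarrow\rho'$ if one exponent makes a step. A set $X$ of monomials is *saturated* if $\rho\rightsquigarrow\rho'\in X$ implies $\rho\in X$. Let $f(X)$ be the sum of the coefficients of $f$ on $X$. We write $f\sqsupseteq g$ if $f(X)\ge g(X)$ for every saturated $X$.

**Lemma B.1.** *If $P\to Q$, then $D(P)\sqsupseteq D(Q)$.*

*Proof.* Each axiom for $\preccurlyeq$ preserves $D$. For s-new-comm, this is because $[x^u]$ and $[y^v]$ commute when $x\neq y$. For s-par-new, it is because $[x^u](fg)=([x^u]f)g$ when $x$ does not occur in $g$. The others are semiring calculations. Since $D$ is compositional, $P\preccurlyeq Q$ implies $D(P)=D(Q)$. This deals with r-struct.

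The preorder $\sqsupseteq$ is preserved by nonnegative linear combinations, including infinite ones. It is also preserved by multiplication by a monomial $\sigma$, and hence by any series, and by the operator $\sum_{u\in\mathsf{Ok}}[y^u]$. Indeed, if $X$ is saturated, so are

$$\{\rho:\rho\sigma\in X\}\qquad\text{and}\qquad\{\rho\,y^u:\rho\in X,\ \rho(y)=0,\ u\in\mathsf{Ok}\}.$$

This deals with r-choice, r-par and r-new.

Among the axioms, r-var preserves $D$. Cancelling $\alpha$ in each product of monomials gives $(\mathsf{pre}^\alpha_xf)(\mathsf{pre}^\alpha_xg)\sqsupseteq fg$. This proves the claim for r-left and r-right, once the summand of the other branch is dropped. For r-com, we drop the terms with $u\ne v$ and get

$$\Big(\sum_uy^u\,\mathsf{pre}^u_xf\Big)\Big(\sum_v\mathsf{pre}^v_x[y^v]g\Big)\sqsupseteq\sum_uy^u\,f\cdot[y^u]g=fg.\qquad∎$$

### B.2 Types as convex sets

A *vector* is a finitely supported function from usages to $[0,\infty)$. Vectors are ordered pointwise. We use the following notation.

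- $\delta_u$ is the unit vector at $u$, and $a(Z)=\sum_{u\in Z}a(u)$.
- $\alpha.a$ has value $a(v)$ at $\alpha.v$ and is zero elsewhere.
- $\hat a$ is the restriction of $a$ to usages of the form $\alpha.v$.
- A *matrix* is a vector $M$ supported on items $u.v$ whose label $u$ is a usage. With $u$ as row and $v$ as column, $cM$ and $Md$ are the usual products, and $c\otimes d$ is the matrix with entries $c(u)d(v)$.
- For sets of vectors, $X\otimes Y$ consists of the matrices bounded above by a finite convex combination of matrices $c\otimes d$ with $c\in X$ and $d\in Y$. All other operations act on sets elementwise.

Each type $t$ has a set $\mathcal B(t)$ of *behaviors*, which are the weights that a process may contribute on a name of that type. It also has a set $\mathcal E(t)$ of *tests*, which are the weights that the surroundings may contribute. For final $t$, we put $\mathcal E(t)=\{e:e\le1_{\mathsf{Ok}}\}$, where $1_{\mathsf{Ok}}$ is the indicator function, and

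$$\mathcal B(\circ)=\{a:a\le\delta_0\},\quad\mathcal B(\bullet)=\{a:a\le\delta_\bullet\},\quad\mathcal B(\langle p\rangle)=\{a:a(\mathsf{Succ})\le p,\ a(\mathsf{Fail})\le1-p\}.$$

The other types are covered by Table 3, in which $M$ ranges over matrices. The probability of a selection is charged to the side that makes it.

| $t$ | $\mathcal B(t)$ | $e\in\mathcal E(t)$ iff $\hat e$ belongs to |
|---|---|---|
| $T\oplus_pS$ | $p\,\mathsf{lt}.\mathcal B(T)+(1-p)\,\mathsf{rt}.\mathcal B(S)$ | $\mathsf{lt}.\mathcal E(T)+\mathsf{rt}.\mathcal E(S)$ |
| $T\mathbin{\&_p}S$ | $\mathsf{lt}.\mathcal B(T)+\mathsf{rt}.\mathcal B(S)$ | $p\,\mathsf{lt}.\mathcal E(T)+(1-p)\,\mathsf{rt}.\mathcal E(S)$ |
| ${!t'}.T$ | $\mathcal E(t')\otimes\mathcal B(T)$ | $\{M:\mathcal E(t')M\subseteq\mathcal E(T),\ M\mathcal B(T)\subseteq\mathcal B(t')\}$ |
| ${?t'}.T$ | $\{M:\mathcal E(t')M\subseteq\mathcal B(T),\ M\mathcal E(T)\subseteq\mathcal B(t')\}$ | $\mathcal E(t')\otimes\mathcal E(T)$ |

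**Table 3.** Behaviors and tests.

As types may be infinite, we must check that these equations have a solution. Call a set of vectors *solid* if it contains the zero vector and is convex and downward closed. The *height* of a usage is one plus the greatest height of a usage occurring in its items as a label or continuation. The height of a vector is the greatest height in its support. In both cases, an empty maximum is $0$.

**Lemma B.2.** *There are solid sets $\mathcal B(t)$ and $\mathcal E(t)$ that satisfy all these equations.*

*Proof.* Let $\Phi$ send a family $F$ of candidate sets to the family computed from $F$ by the right-hand sides. By inspection, $\Phi$ preserves solidity. Let $F|_n$ retain the members of height at most $n$. For solid $F$,

$$\Phi(F)|_{n+1}=\Phi(F|_n)|_{n+1}.\tag{B.2}$$

Indeed, the condition on a vector of height at most $n+1$ reads the quantified members of $F$ only at usages of height at most $n$. Setting their other values to zero keeps them in their sets. The products $cM$ and $Md$ in the condition also have height at most $n$.

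Let all sets in $F_0$ be $\{0\}$, and put $F_{n+1}=\Phi(F_n)|_{n+1}$. Induction using (B.2) gives $F_{n+1}|_n=F_n$. The increasing union $F=\bigcup_nF_n$ is thus solid and satisfies $F|_n=F_n$. By (B.2) again, $\Phi(F)=F$. ∎

We fix these sets and use their solidity freely. The next two lemmas account for combination and for duality.

**Lemma B.3.** *If $t=t_1\boxplus_pt_2$, then $\mathcal E(t)=\mathcal E(t_1)=\mathcal E(t_2)$ and $p\,\mathcal B(t_1)+(1-p)\,\mathcal B(t_2)\subseteq\mathcal B(t)$.*

*Proof.* The tests of $T\oplus_qS$ and of $\langle q\rangle$ do not depend on $q$. For types $\langle q\rangle$, the inclusion follows by averaging the defining inequalities. In the other two cases, it follows from the identity $\lambda X+\mu X=(\lambda+\mu)X$ for convex $X$ and $\lambda,\mu\ge0$. ∎

Let $(a*b)(w)=\sum_{u+v=w}a(u)b(v)$. Let $K$ be the symmetric kernel $K(u,v)=1_{\mathsf{Ok}}(u+v)$, so that $(Kb)(u)=\sum_vK(u,v)b(v)$. The function $Kb$ may have infinite support.

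**Lemma B.4.** *Let $b\in\mathcal B(\overline T)$. Then (1) every vector $e\le Kb$ belongs to $\mathcal E(T)$, and (2) $a*b\in\mathcal B(\langle[\![T]\!]\rangle)$ for every $a\in\mathcal B(T)$.*

*Proof.* We use induction on a bound $n$ for the heights of $a$, $b$ and $e$, for all $T$ at once. The case $n=0$ is trivial. For $n>0$, (B.2) lets us take all vectors quantified in Table 3 to have height less than $n$. Below, $Z$ is $\mathsf{Succ}$ or $\mathsf{Fail}$, and we compute with (B.1).

**[$T=\circ$ or $T=\bullet$]** Adding $\bullet$ does not affect membership in $\mathsf{Ok}$, so $Kb\le1_{\mathsf{Ok}}$. Also, $a*b\le\delta_0$ in the first case and $a*b\le\delta_{\bullet+\bullet}$ in the second.

**[$T=T_1\mathbin{\&_p}T_2$ or $T=T_1\oplus_pT_2$]** Write $b=\mu_1\,\mathsf{lt}.b_1+\mu_2\,\mathsf{rt}.b_2$ with $b_i\in\mathcal B(\overline{T_i})$. Here $(\mu_1,\mu_2)$ is $(p,1-p)$ in the first case and $(1,1)$ in the second. From $e\le Kb$ we get $\hat e=\mu_1\,\mathsf{lt}.e_1+\mu_2\,\mathsf{rt}.e_2$ for some vectors $e_i\le Kb_i$ of height less than $n$. By induction $e_i\in\mathcal E(T_i)$, which proves (1).

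The vector $a$ decomposes similarly into $a_i\in\mathcal B(T_i)$, with the other pair of weights. Hence

$$(a*b)(Z)=p\,(a_1*b_1)(Z)+(1-p)\,(a_2*b_2)(Z),$$

and (2) follows by induction.

**[$T={!t}.S$]** Here $b$ is a matrix $N$ with $\mathcal E(t)N\subseteq\mathcal B(\overline S)$ and $N\mathcal E(\overline S)\subseteq\mathcal B(t)$, and $\hat e$ is a matrix with $\hat e\le NK$. There are two conditions to check for (1).

- For $c\in\mathcal E(t)$, we have $c\hat e\le K(cN)$. So $c\hat e\in\mathcal E(S)$ by induction.
- For $d\in\mathcal B(S)$, let $e'$ be the restriction of $Kd$ to the nonzero columns of $N$. By induction $e'\in\mathcal E(\overline S)$. So $\hat ed\le Ne'\in\mathcal B(t)$.

For (2), take a convex combination with $a\le\sum_i\lambda_i\,c_i\otimes a_i$, where $c_i\in\mathcal E(t)$ and $a_i\in\mathcal B(S)$. Then

$$(a*b)(Z)\le\sum_i\lambda_i\,\big(a_i*(c_iN)\big)(Z),$$

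and the induction hypothesis applies to each term.

**[$T={?t}.S$]** Take a convex combination with $b\le\sum_i\lambda_i\,c_i\otimes b_i$, where $c_i\in\mathcal E(t)$ and $b_i\in\mathcal B(\overline S)$. Then $\hat e$ is a matrix and $\hat e\le\sum_i\lambda_i\,c_i\otimes e_i$, where $e_i$ is the restriction of $Kb_i$ to the nonzero columns of $\hat e$. By induction $e_i\in\mathcal E(S)$, which proves (1). Claim (2) is the previous case with $a$ and $b$ exchanged. ∎

### B.3 Weights of well-typed processes

A *test family* $e$ for $\Gamma$ selects a vector $e_y\in\mathcal E(\Gamma(y))$ for each $y\in\mathsf{dom}(\Gamma)$. Let $f$ be a finite sum of monomials in the names of $\Gamma$, with finite coefficients $f(\rho)$. Its *marginal at $x$ under $e$* is the vector obtained by testing all the other names:

$$u\ \mapsto\sum_{\rho\,:\,\rho(x)=u}f(\rho)\prod_{y\in\mathsf{dom}(\Gamma)\setminus\{x\}}e_y(\rho(y)).$$

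This vector does not depend on $e_x$. It is linear and monotone in $f$ and in each other $e_y$.

**Lemma B.5.** *Let $\Gamma\vdash P$. For every $k$, every test family $e$ for $\Gamma$ and every $x\in\mathsf{dom}(\Gamma)$, the marginal of $D_k(P)$ at $x$ under $e$ belongs to $\mathcal B(\Gamma(x))$.*

*Proof.* We use induction on $k$ and then on the derivation. Names and types are as in Table 2. We write $m_z$ for the marginal at $z$ in the conclusion, and $m'_z$ and $m''_z$ for those in the first and second premise. The premises are tested by $e$, except where we specify other tests.

**[t-idle, t-done]** Tests of final types are at most $1$. So each marginal is at most $\delta_0$ or $\delta_\bullet$, as its type requires.

**[t-var]** If $k=0$, all marginals vanish. Otherwise, the body of the definition, with its parameters renamed, is typed in the context of the conclusion. This is because names of type $\circ$ can be added throughout a derivation, choosing one premise at each t-par. Now apply the hypothesis for $k-1$.

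**[t-new]** Test the restricted name by the indicator of the finitely many usages in $\mathsf{Ok}$ that occur as its exponents. Then $m_z=m'_z$.

**[t-choice]** By Lemma B.3, $e$ is a test family for both premises, and $m_z=p\,m'_z+(1-p)\,m''_z$ lies in the required set.

**[t-left, t-right]** Write $\hat e_x=\mathsf{lt}.d_1+\mathsf{rt}.d_2$ as in Table 3. For t-left, test $x$ by $d_1$ in the premise. Then $m_x=\mathsf{lt}.m'_x\in\mathcal B(T\oplus_1S)$, and $m_z=m'_z$ for $z\ne x$. Rule t-right is symmetric.

**[t-branch]** Write $\hat e_x=p\,\mathsf{lt}.d_1+(1-p)\,\mathsf{rt}.d_2$, and test $x$ by $d_1$ and $d_2$ in the respective premises. These are test families by Lemma B.3. Then $m_x=\mathsf{lt}.m'_x+\mathsf{rt}.m''_x\in\mathcal B(T\mathbin{\&_p}S)$. For $z\ne x$ we have $m_z=p\,m'_z+(1-p)\,m''_z$, and Lemma B.3 applies again.

**[t-in]** The marginal $m_x$ is a matrix. Given $c\in\mathcal E(t)$ and $d\in\mathcal E(T)$, test $y$ by $c$ and $x$ by $d$ in the premise. Then $c\,m_x=m'_x\in\mathcal B(T)$ and $m_x\,d=m'_y\in\mathcal B(t)$. Thus $m_x\in\mathcal B({?t}.T)$.

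For $z\neq x$, bound $\hat e_x$ by a convex combination of matrices $c_i\otimes d_i$ with $c_i\in\mathcal E(t)$ and $d_i\in\mathcal E(T)$. Then $m_z$ is bounded by the same combination of the marginals $m'_z$ obtained by testing $y$ by $c_i$ and $x$ by $d_i$.

**[t-out]** Let $N=\hat e_x$, and test $x$ by $e_yN\in\mathcal E(T)$ in the premise. Since $m'_x\in\mathcal B(T)$, we have

$$m_x\le e_y\otimes m'_x\in\mathcal B({!t}.T),\qquad m_y\le Nm'_x\in\mathcal B(t),\qquad m_z\le m'_z\quad(z\ne x,y).$$

**[t-par]** We have $m'_x\in\mathcal B(T)$ and $m''_x\in\mathcal B(\overline T)$, whichever tests are chosen for $x$. The premises share no other name, so $m_x=m'_x*m''_x$ and Lemma B.4(2) applies. For another name $z$ of the first premise, define

$$d(u)=\sum_ve_x(u+v)\,m''_x(v).$$

This is a vector because $e_x$ has finite support, and $d\le Km''_x$ because $e_x\le1_{\mathsf{Ok}}$. By Lemma B.4(1), $d\in\mathcal E(T)$. Testing $x$ by $d$ in the first premise gives $m_z=m'_z$. The names of the second premise are treated symmetrically. ∎

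Now fix $x$. Let $\mathsf{succ}(P)$ and $\mathsf{fail}(P)$ be the sums of the coefficients of $D(P)$ on the saturated sets $\{\rho:\rho(x)\in\mathsf{Succ}\}$ and $\{\rho:\rho(x)\in\mathsf{Fail}\}$. It remains to relate these weights to Definition 4.1.

**Lemma B.6.** *If $Q$ is terminated and $q=\mathsf{succ}(Q)$, then $\mathsf{fail}(Q)=1-q$, and $Q\preccurlyeq Q'$ for some $Q'$ with $Q'\uparrow^x_q$.*

*Proof.* We use induction on the size of $Q$. If $Q$ has no choice and no restriction, then $D(Q)$ is a single monomial. The two weights are $(1,0)$ if $\mathsf{done}\,x$ occurs in $Q$ and $(0,1)$ otherwise, so we take $Q'=Q$.

Otherwise, move an outermost choice or restriction to the root using s-par-comm, s-par-choice and s-par-new. This preserves $D$, as shown in Lemma B.1. It yields $Q_1\boxplus_pQ_2$ or $(y)Q_1$ with $y\ne x$, where each $Q_i$ is terminated and smaller than $Q$. A choice averages the weights just as Definition 4.1 averages probabilities. A restriction leaves the weights unchanged, because all exponents in $D(Q_1)$ are multisets of $\bullet$'s and so belong to $\mathsf{Ok}$. In both cases the induction hypothesis gives the claim. ∎

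*Proof of Theorem 4.4.* Suppose first that the reduction has no steps, so that $P=Q\boxplus_rR$. Rule t-choice gives $x:\langle q\rangle\vdash Q$ and $p=rq+(1-r)q'$ for some $q,q'\in[0,1]$. The process $Q$ is irreducible, since $\preccurlyeq$ creates no prefixes or invocations. Theorem 4.2 gives $Q\uparrow^x_q$. As $R\uparrow^x_0$, the choices $P'=P$ and $s=rq$ satisfy the statement.

Now suppose that there is at least one step. Take $q$ and $Q'$ from Lemma B.6, and put $P'=Q'\boxplus_rR$ and $s=rq$. Applying r-struct to the last step gives $P\Rightarrow P'$. Moreover $P'\uparrow^x_s$ and $s\le r$.

Lemma B.5 for the context $x:\langle p\rangle$, followed by the supremum over $k$, gives $\mathsf{succ}(P)\le p$ and $\mathsf{fail}(P)\le1-p$. Lemma B.1 gives $D(P)\sqsupseteq D(Q\boxplus_rR)\sqsupseteq rD(Q)$. Therefore

$$s=r\,\mathsf{succ}(Q)\le p\qquad\text{and}\qquad r-s=r\,\mathsf{fail}(Q)\le1-p,$$

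which are the two remaining bounds. ∎
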